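\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools,enumitem,tikz-cd}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cFil}{\widehat{\Fil}}
\newcommand{\coCh}{\operatorname{Ch}^{*}}
\newcommand{\catCh}{\mathbf{Ch}}
\newcommand{\bP}{\mathbf{P}}
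\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\aush}{\widehat{\mathcal{A}}}
\newcommand{\imp}{\mathcal{I}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\const}{\mathrm{const}}

\title{Coherent cochain complexes and spliced fiber sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ariotta's theorem that, in a stable
$\infty$-category with sequential limits, complete filtered objects are
equivalent to coherent cochain complexes. A filtered object is a diagram on
a chain of squares, and a coherent cochain complex is a diagram on a
subposet of that chain. The equivalence is restriction, and its inverse is
right Kan extension. We also prove the symmetric monoidal part of the
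theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A filtered object $\cdots\to F^{n+1}\to F^n\to\cdots$ in a stable
$\infty$-category has graded pieces $\gr^nF$, and these are linked by
connecting maps
\[
\cdots\to\gr^{-1}F[-1]\to\gr^0F\to\gr^1F[1]\to\gr^2F[2]\to\cdots.
\]
Any two consecutive maps compose to zero. Ariotta showed that the
nullhomotopies can be chosen coherently, and that the resulting
\emph{coherent cochain complex} retains exactly the completion of $F$. This
is the main theorem of \cite{Ari}; see Theorems 3.19 and 4.7 and Section 6
there. The purpose of this paper is to give a simpler proof.

\begin{thm*}[see Theorems \ref{thm-main} and \ref{thm-monoidal}]
Let $\sC$ be a stable $\infty$-category with sequential limits. There is an
adjunction
\[
\aush\colon\Fun(\bbZ\op,\sC)\rightleftarrows\coCh(\sC)\colon\imp,
\qquad (\aush F)^n\simeq\gr^nF[n],
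\]
which restricts to an equivalence between complete filtered objects and
coherent cochain complexes. If $\sC$ is presentably symmetric monoidal, for
instance if $\sC=\Sp$, the adjunction is symmetric monoidal for Day
convolution and a tensor product of complexes satisfying
\[
(C\otimes D)^n\simeq\bigoplus_{s+t=n}C^s\otimes D^t.
\]
\end{thm*}

In an abelian category, short exact sequences $Z^n\to C^n\to Z^{n+1}$ can be
spliced into a complex. Our proof does the same with fiber sequences. Put
$Z^n=F^n[n]$ and $C^n=\gr^nF[n]$. Then $F$ amounts to a chain of pullback
squares
\begin{equation}\label{eq-chain}
\begin{tikzcd}[row sep=small,column sep=small]
&& C^n\ar[dr] && C^{n+1}\ar[dr] &&\\
\cdots & Z^n\ar[ur]\ar[dr] && Z^{n+1}\ar[ur]\ar[dr] && Z^{n+2} & \cdots\\
&& 0\ar[ur] && 0\ar[ur] &&
\end{tikzcd}
\end{equation}
Delete the middle row, keeping all composites. What remains turns out to be
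precisely a coherent cochain complex. Right Kan extension puts a middle row
back, and it is fully faithful because it is taken along a full inclusion.
Its image is then identified with the complete objects by a formal
argument.

The whole proof takes place in the given $\sC$. It needs no preliminary
treatment of spectra, no enlargement of $\sC$, no generators, and no
induction on the length of a complex.

\subsection{Outline of the paper}
Section \ref{sec-prelim} fixes the definitions and states the general facts
we use. Section \ref{sec-posets} describes filtered objects and complexes as
diagrams on posets. The equivalence is proved in Section \ref{sec-equiv},
and tensor products are treated in Section \ref{sec-monoidal}.

\subsection{Notational conventions}
We identify categories and posets with their nerves; a relation $x\le y$ is
a morphism $x\to y$. Restriction along a functor $u$ is written $u^*$.
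Sequential limits are limits indexed by $\mathbb N\op$. The names $\aush$
and $\imp$ are those of \cite{Ari}.

\subsection{Related works}
Ariotta first treats spectra. He constructs the adjunction by a stable
nerve--realization formalism and analyzes it using recollements and a coend
density formula. He reaches general $\sC$ through the stable Yoneda
embedding in a larger universe, together with formulas for $\imp$ in terms
of cubes. As Antieau points out \cite[\S3]{Ant}, the theorem can also be
extracted from Raksit's Koszul duality for filtered objects \cite{Rak}, or
from the theory of stratifications of Ayala, Mazel-Gee and Rozenblyum
\cite[Example 1.10.6]{AMGR}. For complexes bounded on one side, an
equivalence follows by combining the Dold--Kan correspondences of Lurie
\cite[1.2.4.1]{HA} and Walde \cite{Wal}. Dyckerhoff, Heine and Schneider
\cite{DHS} realize the one-sided equivalence as Verdier duality.

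The work closest in method is that of Sava \cite{Sav}, which builds on
Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS}. She treats bounded complexes
in stable derivators, encodes them as diagrams on a poset with prescribed
zeros, and passes to filtered objects by a composite of left and right Kan
extensions. Cubical models of bounded complexes appear in
\cite[Appendix A]{DJW}, and are compared with pointed functors in
\cite[Appendix B]{CC}. Thus the use of posets with prescribed zeros is not
new. Neither is the splicing of connecting maps, for which see
\cite[1.2.2.3]{HA}. What we add is the observation that the single
inclusion of posets visible in \eqref{eq-chain} proves the unbounded
theorem, with Joyal's definition of a complex and with sequential limits as
the only hypothesis.

Three auxiliary arguments are standard, and are included for completeness.
Lemma \ref{lem-glue} extends the fact that spine inclusions are inner
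anodyne, which is also used in \cite{Ari}. The detection of pullback squares
in Proposition \ref{prop-ran} follows \cite[Proposition 3.10]{Gro}. The
formula of Lemma \ref{lem-gr} is known from \cite[\S3.2]{Rot} and
\cite[2.26]{GP}.

\subsection{Prerequisites}
We use basic facts on limits, Kan extensions and anodyne maps from
\cite{HTT}, and on stable $\infty$-categories from \cite[\S1.1]{HA}. Section
\ref{sec-monoidal} also uses Day convolution and monoidal localizations.
The proof relies on no result of \cite{Ari} and on no form of the Dold--Kan
correspondence.

\section{Definitions and preliminaries}\label{sec-prelim}

We begin with the two $\infty$-categories to be compared.

\begin{defi}[{\cite[35.1]{Joy}}]
The ordinary category $\catCh\op$ has as objects the integers and a zero
object $\pt$. Apart from identities and zero maps, it has one morphism
$\partial\colon n\to n+1$ for each $n$; thus $\partial\partial=0$. For a
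pointed $\infty$-category $\sC$, the $\infty$-category $\coCh(\sC)$ of
\emph{coherent cochain complexes} is the full subcategory of
$\Fun(\catCh\op,\sC)$ on the functors sending $\pt$ to a zero object.
\end{defi}

\begin{defi}
For $\sC$ stable, put $\Fil(\sC)=\Fun(\bbZ\op,\sC)$ and
$\gr^nF=\cof(F^{n+1}\to F^n)$. A filtered object $F$ is \emph{complete} if
$\lim F\simeq0$. The complete objects span a full subcategory $\cFil(\sC)$.
\end{defi}

We use the following facts about diagrams in an arbitrary $\infty$-category
$\sC$.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K-ran}
Let $u\colon J\to K$ be a functor of small categories and let
$Y\colon J\to\sC$. Suppose that $Y$ has a limit over the comma category
$k\downarrow u$ for every $k\in K$. These limits are then the values of a
functor $u_*Y$, the \emph{right Kan extension}. The projections to the
objects $(x,\id_{ux})$ form a counit $u^*u_*Y\to Y$, which induces
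$\Map(X,u_*Y)\simeq\Map(u^*X,Y)$ for all $X$. If $u$ is fully faithful, the
counit is an equivalence \cite[\S\S4.3.2--4.3.3]{HTT}.
\end{enumerate}

Next, let $S$ be a full subposet of a poset $T$, and let $X\colon T\to\sC$.
In each of the next two cases, restriction is an equivalence from cones over
$X$ to cones over $X|_S$. In particular, $\lim X\simeq\lim X|_S$ if either
side exists.

\begin{enumerate}[label=(K\arabic*),leftmargin=*,start=2]
\item\label{K-ext}
$X$ is the right Kan extension of $X|_S$. (Apply \ref{K-ran} to constant
diagrams; see \cite[4.3.2.7]{HTT}.)
\item\label{K-init}
For every $t\in T$, the set $\{s\in S: s\le t\}$ has a greatest element
\cite[4.1.3.1, 4.1.1.8]{HTT}.
\end{enumerate}

Finally, diagrams on a chain of intervals can be specified one interval at
a time.

\begin{lemma}\label{lem-glue}
Let $T$ be a poset with elements $t_n<t_{n+1}$, for $n\in\bbZ$, such that
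$T$ is the union of the intervals $T_n=[t_n,t_{n+1}]$. Then restriction
identifies $\Fun(T,\sC)$ with the limit of the zigzag of evaluation functors
\[
\cdots\to\sC\xleftarrow{t_n}\Fun(T_n,\sC)\xrightarrow{t_{n+1}}\sC
\xleftarrow{t_{n+1}}\Fun(T_{n+1},\sC)\to\cdots.
\]
\end{lemma}

\begin{proof}
If $A_0\subseteq A$ is right anodyne and $B$ is any simplicial set, then
$A\cup_{A_0}(A_0\star B)\subseteq A\star B$ is inner anodyne
\cite[2.1.2.3]{HTT}. The inclusion of a terminal object is right anodyne.
For $a<b<c$ we may therefore take $A_0=\{t_b\}$, $A=[t_a,t_b]$ and
$B=[t_b,t_c]\smallsetminus\{t_b\}$, and find that the inclusion of
simplicial sets
\[
[t_a,t_b]\cup_{\{t_b\}}[t_b,t_c]\subseteq[t_a,t_c]
\]
is inner anodyne. Let $W\subseteq T$ be the union of the nerves of the
$T_n$, and put $W_{a,b}=W\cup[t_a,t_b]$, so that $W_{0,1}=W$. The inclusions
$W_{a,b}\subseteq W_{a,b+1}$ and $W_{a,b}\subseteq W_{a-1,b}$ are pushouts
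of inclusions of the displayed form, and alternating them exhausts $T$. So
$W\subseteq T$ is inner anodyne, and $\Fun(T,\sC)\simeq\Fun(W,\sC)$. Since
$W$ is glued from the $T_n$ along monomorphisms, $\Fun(W,\sC)$ is the stated
limit.
\end{proof}

\section{Filtered objects and cochain complexes as diagrams on posets}
\label{sec-posets}

In this section we show that \eqref{eq-chain} is a filtered object, and that
its two outer rows are a coherent cochain complex.

\begin{defi}
Let $\bP$ be the poset with elements $z_n,c_n,o_n$, for $n\in\bbZ$,
generated by the relations
\[
z_n<c_n<z_{n+1},\qquad z_n<o_n<z_{n+1}.
\]
It is the shape of \eqref{eq-chain}; each interval $[z_n,z_{n+1}]$ is a
square. Let $j\colon\bQ\hookrightarrow\bP$ be the full subposet on the $c_n$
and the $o_n$. In $\bQ$ we have $x<y$ exactly when the subscript of $x$ is
smaller than that of $y$. For a pointed $\infty$-category $\sC$, we define
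two full subcategories:
\begin{enumerate}
\item $\Fun^o(\bQ,\sC)\subseteq\Fun(\bQ,\sC)$ consists of the diagrams that
vanish at every $o_n$;
\item $\Spl(\sC)\subseteq\Fun(\bP,\sC)$ consists of the diagrams that vanish
at every $o_n$ and send every square $[z_n,z_{n+1}]$ to a pullback. We call
them \emph{spliced fiber sequences}.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop-fil}
For $\sC$ stable there is an equivalence $\Phi\colon\Fil(\sC)\to\Spl(\sC)$
such that the $n$-th square of $\Phi F$ is, naturally in $F$, the fiber
sequence
\[
F^n[n]\to\gr^nF[n]\to F^{n+1}[n+1].
\]
\end{prop}

\begin{proof}
Let $\Seq(\sC)$ be the $\infty$-category of fiber sequences in $\sC$. Apply
Lemma \ref{lem-glue} to $\bbZ\op$ and to $\bP$. It exhibits $\Fil(\sC)$ as
the limit of the top row, and $\Spl(\sC)$ as the limit of the bottom row, of
the diagram
\[
\begin{tikzcd}[column sep=large]
\cdots\ \sC\ar[d,"{[n]}"'] &
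\Fun(\Delta^1,\sC)\ar[l,"\text{target}"']\ar[r,"\text{source}"]
  \ar[d,"{[n]\circ\rho}"] &
\sC\ \cdots\ar[d,"{[n+1]}"]\\
\cdots\ \sC &
\Seq(\sC)\ar[l,"\text{first term}"]\ar[r,"\text{last term}"'] &
\sC\ \cdots
\end{tikzcd}
\]
Here the displayed copy of $\Fun(\Delta^1,\sC)$ records $F^{n+1}\to F^n$,
and $\rho$ is the rotation functor
\[
(f\colon U\to V)\longmapsto(V\to\cof f\to U[1]).
\]
Rotation is an equivalence: by stability, each of $U\to V$ and
$V\to V'\to U'$ extends in an essentially unique way to a diagram of two
bicartesian squares
\[
\begin{tikzcd}[row sep=small,column sep=small]
U\ar[r]\ar[d] & V\ar[r]\ar[d] & 0\ar[d]\\
0\ar[r] & V'\ar[r] & U'
\end{tikzcd}
\]
(see \cite[4.3.2.15]{HTT}). The outer rectangle identifies $U'$ with $U[1]$
naturally. Hence the squares between the two rows commute up to natural
equivalence. As a zigzag has no composable arrows, this is all the data
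needed for an equivalence of zigzags. Passing to limits gives $\Phi$.
\end{proof}

\begin{constr}
Define $\pi\colon\bQ\to\catCh\op$ by $\pi(c_n)=n$ and $\pi(o_n)=\pt$. It
sends $c_n<c_{n+1}$ to $\partial$, and every other strict relation to a zero
map. This is a functor because $\partial\partial=0$.
\end{constr}

The next proposition takes care of all the higher coherences in a complex.

\begin{prop}\label{prop-ch}
For $\sC$ pointed, $\pi^*\colon\coCh(\sC)\to\Fun^o(\bQ,\sC)$ is an
equivalence.
\end{prop}

\begin{proof}
Let $Y\in\Fun^o(\bQ,\sC)$. We compute $\pi_*Y$ by \ref{K-ran}. Note that
every $x\in\bQ$ has a greatest element $r(x)\le x$ among the $o_m$, namely
$r(o_m)=o_m$ and $r(c_m)=o_{m-1}$.

The comma category $\pt\downarrow\pi$ is $\bQ$. By \ref{K-init}, the limit
of $Y$ over it can be computed on the $o_m$, and so it is zero.

For an integer $n$, the comma category $n\downarrow\pi$ is the poset of
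pairs $(x,f\colon n\to\pi x)$, where $(x,f)\le(y,g)$ if $x\le y$ and
$g=\pi(x\le y)\circ f$. Its elements are
\[
e=(c_n,\id),\qquad e'=(c_{n+1},\partial),\qquad (x,0)\ \text{ for }x\in\bQ.
\]
We have $e<e'$, and no $(x,0)$ lies below $e$ or $e'$. Moreover,
\begin{equation}\label{eq-key}
e\le(x,0)\iff x\ge c_n\text{ and }x\notin\{c_n,c_{n+1}\}
\iff x\ge o_{n+1}.
\end{equation}
Let $S$ be the subposet consisting of $e$ and all the $(o_m,0)$. The only
element of $S$ below $e$ or $e'$ is $e$. By \eqref{eq-key}, the greatest
element of $S$ below $(x,0)$ is $(r(x),0)$. So by \ref{K-init} the limit can
be computed on $S$. On $S$, the diagram vanishes away from the minimal
element $e$, which means that it is right Kan extended from $\{e\}$. By
\ref{K-ext}, the limit exists and projects by an equivalence to the value at
$e$, which is $Y(c_n)$.

Thus $\pi_*Y$ exists and lies in $\coCh(\sC)$. The counit
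$\pi^*\pi_*Y\to Y$ is an equivalence: at $c_n$ it is the projection just
considered, and at $o_n$ it is a map between zero objects. By a triangle
identity, $\pi^*$ sends the unit to an equivalence. Since $\pi$ is
surjective on objects, $\pi^*$ is conservative, so the unit is an
equivalence too.
\end{proof}

\section{The general equivalence}\label{sec-equiv}

Throughout this section, $\sC$ is a stable $\infty$-category with sequential
limits. It remains to restore the middle row of \eqref{eq-chain}.

\begin{prop}\label{prop-ran}
The restriction $j^*\colon\Spl(\sC)\to\Fun^o(\bQ,\sC)$ has a fully faithful
right adjoint, given by right Kan extension.
\end{prop}

\begin{proof}
Let $Y\in\Fun^o(\bQ,\sC)$. For $x\in\bQ$, the comma category $x\downarrow j$
has an initial object. The comma category $z_n\downarrow j$ is the poset
$\bQ_{\ge n}$ of elements with subscript at least $n$. It is the increasing
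union of the finite posets $\bQ_{[n,m]}$ of elements with subscript between
$n$ and $m$. So the limit of $Y$ over it exists, as the sequential limit of
the limits over the $\bQ_{[n,m]}$ \cite[4.2.3.10]{HTT}. By \ref{K-ran},
$X=j_*Y$ exists and the counit $j^*X\to Y$ is an equivalence. In particular,
$X$ vanishes at every $o_n$.

We are left to show that $X$ sends $[z_n,z_{n+1}]$ to a pullback. Let
$U=\{p\in\bP:p>z_n\}$. Since $U$ is upward closed, $X|_U$ is right Kan
extended from $U\cap\bQ=\bQ_{\ge n}$. By \ref{K-ext}, the cone from $X(z_n)$
to $X|_U$ is a limit cone. Every element of $U$ other than $c_n$ and $o_n$
lies above $z_{n+1}$. So \ref{K-init} applies to
$\{c_n,o_n,z_{n+1}\}\subseteq U$, and the cone remains a limit cone over
this subposet. This is the required pullback.
\end{proof}

\begin{defi}
We define $\aush$ to be the composite
\[
\Fil(\sC)\xrightarrow[\sim]{\ \Phi\ }\Spl(\sC)\xrightarrow{\ j^*\ }
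\Fun^o(\bQ,\sC)\xrightarrow[\sim]{(\pi^*)^{-1}}\coCh(\sC),
\]
and we put $\imp=\Phi^{-1}j_*\pi^*$.
\end{defi}

By Proposition \ref{prop-fil}, $(\aush F)^n\simeq\gr^nF[n]$ naturally in
$F$. As $c_n<c_{n+1}$ factors through $z_{n+1}$, the differential is the
$n$-fold shift of the connecting map $\gr^nF\to F^{n+1}[1]\to\gr^{n+1}F[1]$.

\begin{thm}\label{thm-main}
The functor $\imp$ is a fully faithful right adjoint of $\aush$, with
essential image $\cFil(\sC)$. Hence the adjunction restricts to an
equivalence of stable $\infty$-categories
\[
\cFil(\sC)\simeq\coCh(\sC).
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop-fil}, \ref{prop-ch} and \ref{prop-ran}, $\imp$ is
a fully faithful right adjoint of $\aush$. We determine its image.

A constant filtered object has zero graded pieces, so $\aush$ sends it to
zero. For $C\in\coCh(\sC)$ and $V\in\sC$ we get
\[
\Map(V,\lim\imp C)\simeq\Map(\const_V,\imp C)
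\simeq\Map(\aush\,\const_V,C)\simeq *.
\]
Thus $\imp C$ is complete.

Conversely, let $F$ be complete, and let $K$ be the fiber of the unit
$\eta\colon F\to\imp\aush F$. Since the counit is an equivalence, so is
$\aush\eta$. Hence $\gr^nK\simeq0$ for all $n$. All the structure maps of
$K$ are therefore equivalences, and
\[
K^n\simeq\lim K\simeq\fib\bigl(\lim F\to\lim\imp\aush F\bigr)\simeq0.
\]
So $\eta$ is an equivalence. Finally, $\coCh(\sC)$ is stable, being closed
under finite limits and colimits in $\Fun(\catCh\op,\sC)$.
\end{proof}

The two remarks below relate our functors to those of \cite{Ari}. They are
not used elsewhere.

\begin{rem}
Let $Z^{n,m}$ be the limit of $\pi^*C$ over $\bQ_{[n,m]}$. Then
$Z^{m,m}\simeq C^m$. The proof of Proposition \ref{prop-ran}, applied to the
elements with subscript at most $m$, gives
$Z^{n,m}\simeq\fib(C^n\to Z^{n+1,m})$ for $n<m$. This yields the explicit
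formula
\[
(\imp C)^n\simeq\lim_m\,
\fib\bigl(C^n\to\fib(C^{n+1}\to\cdots\fib(C^{m-1}\to C^m)\cdots)\bigr)[-n].
\]
\end{rem}

\begin{rem}
For $\sC=\Sp$, our adjunction is equivalent to Ariotta's. Let $y_n$ be the
filtered spectrum that is constant at $\bbS$ in degrees at most $n$ and zero
above. Ariotta's left adjoint $\mathcal A'$ sends $y_n$ to $\bbS[n]$ placed
in degree $n$. It sends the cofiber of $y_n\to y_{n+1}$ to a complex whose
$n$-th differential is invertible \cite[3.5, 3.6, 3.15]{Ari}.

The object $\imp\mathcal A'y_n$ is complete, and its only graded piece is
$\bbS$ in degree $n$, so it is equivalent to $y_n$. The transition maps thus
become integers $k_n\in\pi_0\Map(y_n,y_{n+1})=\pi_0\bbS$. The $n$-th
differential of $\aush(\cof k_n)$ has fiber $(\bbS/k_n)[n]$, so $k_n=\pm1$.
After changing the identifications by signs, Lemma \ref{lem-glue} gives
$\imp\mathcal A'y\simeq y$ as functors on $\bbZ$, and so
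$\mathcal A'y\simeq\aush y$. A colimit-preserving functor from $\Fil(\Sp)$
to a stable presentable $\infty$-category is determined by its composite
with $y$. Hence $\mathcal A'\simeq\aush$.
\end{rem}

\section{Symmetric monoidal structures}\label{sec-monoidal}

Let $\sC$ now be stable, presentable and symmetric monoidal, with a tensor
product that preserves colimits in each variable. Day convolution with
respect to addition \cite[\S2.2.6]{HA} is a symmetric monoidal structure on
$\Fil(\sC)$. It is given by
\[
(F\otimes G)^n\simeq\colim_{(s,t)\in D_n}F^s\otimes G^t,\qquad
D_n=\{(s,t):s+t\ge n\}\subseteq\bbZ\op\times\bbZ\op,
\]
with structure maps induced by the inclusions $D_{n+1}\subseteq D_n$.

\begin{lemma}\label{lem-gr}
There is an equivalence, natural in $F$ and $G$,
\[
\gr^n(F\otimes G)\simeq\bigoplus_{s+t=n}\gr^sF\otimes\gr^tG.
\]
\end{lemma}

\begin{proof}
For $s+t=n$, let $B_{s,t}=\{(a,b):a\ge s,\ b\ge t\}$, and let $B'_{s,t}$ be
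the complement of its terminal object $(s,t)$. A chain in $D_n$ that is not
contained in $D_{n+1}$ ends at a unique such $(s,t)$. As a simplicial set,
$D_n$ is therefore the pushout of
\[
D_{n+1}\longleftarrow\coprod_{s+t=n}B'_{s,t}\hookrightarrow
\coprod_{s+t=n}B_{s,t}.
\]
Taking colimits turns this into a pushout in $\sC$ \cite[4.4.2.2]{HTT}. So
$\gr^n(F\otimes G)$ is the sum of the cofibers of the maps
$\colim_{(a,b)\in B'_{s,t}}F^a\otimes G^b\to F^s\otimes G^t$. By the dual of
\ref{K-init}, the colimit can be computed on the span
$(s+1,t)\leftarrow(s+1,t+1)\to(s,t+1)$. The cofiber is thus the total
cofiber of the square $(F^{s+1}\to F^s)\otimes(G^{t+1}\to G^t)$. This is
$\gr^sF\otimes\gr^tG$, because $\otimes$ is exact in each variable.
\end{proof}

\begin{thm}\label{thm-monoidal}
There is a symmetric monoidal structure on $\coCh(\sC)$ for which $\aush$ is
symmetric monoidal and $\imp$ is lax symmetric monoidal. It satisfies
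\[
(C\otimes D)^n\simeq\bigoplus_{s+t=n}C^s\otimes D^t.
\]
\end{thm}

\begin{proof}
Let $L$ be a localization of a symmetric monoidal $\infty$-category, and
suppose that the maps inverted by $L$ are closed under tensoring with any
object. Then the local objects carry a symmetric monoidal structure for
which $L$ is symmetric monoidal and the inclusion is lax symmetric monoidal
\cite[2.2.1.7, 2.2.1.9]{HA}.

By Theorem \ref{thm-main}, $L=\imp\aush$ is a localization of $\Fil(\sC)$,
and $\imp$ identifies $\coCh(\sC)$ with the local objects. It inverts
exactly the maps that induce equivalences on all $\gr^n$. By Lemma
\ref{lem-gr}, these are closed under tensoring with any object. This proves
the first assertion. For the second, $C\otimes D\simeq
\aush(\imp C\otimes\imp D)$, so Lemma \ref{lem-gr} gives
\[
(C\otimes D)^n\simeq\gr^n(\imp C\otimes\imp D)[n]
\simeq\bigoplus_{s+t=n}(\gr^s\imp C)[s]\otimes(\gr^t\imp D)[t]
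\simeq\bigoplus_{s+t=n}C^s\otimes D^t.\qedhere
\]
\end{proof}

\end{document}
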